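\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\sM}{\mathsf M}
\newcommand{\sR}{\mathsf R}
\newcommand{\Op}{O_{\prec}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\MR}{MR}
\DeclareMathOperator{\diag}{diag}

\title{Exact minimax risk of community detection for binary graphical models, from sparse to dense graphs}
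\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $N$ binary chains, each excitatory or inhibitory, interacting with total strength $\gamma$ through a hidden directed Erd\H{o}s--R\'enyi graph of mean degree $d$. The two communities are to be found from $T$ steps of the dynamics. For $d$ proportional to $N$, Chevallier and Ost determined the order of the required time up to logarithmic factors. We compute the limit of the minimax misclassification rate itself, for degrees ranging from $d\gg\log N$ to $d=N$. When $d\ge N^{1/2-o(1)}$, the limit is given by an explicit scalar equation. It reduces to Tanaka's formula for multiuser detection if $d\gg\sqrt N$, and it contains an additional nonlinear term otherwise. When $d=N^{\alpha+o(1)}$ with $\alpha<1/2$, there is an all-or-nothing transition at $T=2\rho^*(\alpha)\gamma^{-2}d^2\log N$, where $\rho^*$ is the Ingster--Donoho--Jin boundary. Before this time no method beats a constant guess, and after it every label can be recovered. For $\alpha>0$ this happens before a positive fraction of the edges can be found. The limits are attained by polynomial-time methods that are given none of the parameters. The key step describes the posterior law of the hidden graph through the effect of moving a single edge.
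\end{abstract}

\section{Introduction}

We study a network of $N$ components whose states $X_t=(X_{1,t},\dots,X_{N,t})\in\{0,1\}^N$ evolve in discrete time. The wiring is a matrix $\theta$ with independent $\Ber(p)$ entries, where $\theta_{ij}=1$ means that $j$ acts on $i$. We write $d=Np$ for the mean degree. The components are divided into an excitatory community $\cP_+$ and an inhibitory community $\cP_-$, in fixed proportions $r_+,r_-\in(0,1)$. Given $\theta$, the process $X$ is a stationary Markov chain whose coordinates are updated independently. After the configuration $x$, component $i$ fires with probability $f_i(x)\wedge1$, where
\begin{equation}\label{eq:model}
f_i(x)=\mu+\frac{\gamma}{d}\Big(\sum_{j\in\cP_+}\theta_{ij}x_j+\sum_{j\in\cP_-}\theta_{ij}(1-x_j)\Big).
\end{equation}
The constants $\mu,\gamma>0$ satisfy $\mu+\gamma<1$. For constant $p$ and $\gamma=(1-\lambda)p$, this is the model of \citet{CLO} and \citet{CO}. Here $p$ may depend on $N$, and dividing by $d$ keeps the total input of order one.

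\paragraph*{Problem formulation}
Encode the communities by $s\in\{\pm1\}^N$, and let $\mathcal S$ be the set of such vectors with $\lceil Nr_+\rceil$ positive entries. An estimator $\hat s$ is a function of $X_1,\dots,X_{T+1}$ only. Its misclassification rate is $\MR(\hat s)=N^{-1}|\{j:\hat s_j\ne s_j\}|$. We ask for the asymptotic value of
\[
\mathcal R_{N,T}=\inf_{\hat s}\max_{s\in\mathcal S}\E_s[\MR(\hat s)]
\]
as a function of the observation time and the degree, and for efficient methods that attain it.

\subsection{Application motivation}

In a neuronal recording, $X_{i,t}$ indicates a spike of neuron $i$ in the $t$-th time bin. A common way to decide whether a neuron is excitatory is to reconstruct its outgoing connections and read off their signs \citep{Kob,GS}. Individual connections are weak, so this requires long recordings. It is then useful to know how accurately the types can be found from a recording of a given length, and whether the connections have to be found first. A neuron is connected to only a small part of a large network, so the answer is needed for $p\to0$ as well.

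\subsection{Related literature}

The closest work is that of \citet{CO}, who take $p$ constant. They prove that $\mathcal R_{N,T}\to0$ when $T/N$ exceeds a polylogarithmic factor, and that $\mathcal R_{N,T}$ stays away from zero when $T=O(N)$. They also obtain exact recovery for $T$ of order $N^2$ up to logarithms. Their \emph{aggregated method} clusters the column sums of the empirical 1-lagged covariance matrix. They leave open both the removal of the logarithmic factors and the case where $p$ scales with $N$. Sparse graphs are also raised as an open problem by \citet{CLO}, who estimate $p$. \citet{Coelho} describe means and covariances for block models with weights of order $1/N$, without statistical guarantees for detection. Exact recovery of a hidden graph of bounded degree from Hawkes dynamics is studied by \citet{Link}, and community detection from independent Ising samples by \citet{BRS}.

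Our answers connect the problem to two older subjects. The first is linear regression with a binary signal and an i.i.d.\ design. Its optimal error was predicted by \citet{Tanaka}, and rigorous results include \citet{MT}, \citet{RP} and \citet{Barbier}. The associated message passing algorithm was analysed by \citet{BM}. The second is the detection of sparse Gaussian mixtures, whose boundary is due to \citet{Ingster} and \citet{DJ04}. See also \citet{DJ08} and \citet{IPT} for classification, and \citet{CCT} for the change of regime at sparsity $\sqrt N$. These results do not apply directly here: the covariates are the earlier responses, and the coefficients form a hidden random matrix.

\subsection{Our contributions}

The results are stated in terms of a scalar problem. Let $\sigma=\pm1$ with probabilities $r_\pm$, let $\zeta$ be an independent standard normal variable, and suppose that $q\sigma+\sqrt q\,\zeta$ is observed. With $h=\frac12\log(r_+/r_-)$, the least mean squared error and the least error probability for $\sigma$ are
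\[
\sM(q)=\E\big(\sigma-\tanh(h+q\sigma+\sqrt q\,\zeta)\big)^2,\qquad
\sR(q)=r_+\overline\Phi\Big(\frac{q+h}{\sqrt q}\Big)+r_-\overline\Phi\Big(\frac{q-h}{\sqrt q}\Big),
\]
where $\overline\Phi$ is the Gaussian tail function. For real $t\ge0$, put
\begin{equation}\label{eq:snr}
\tau_t=\frac{\gamma^2t}{N},\qquad \eta_t=\frac{\gamma^2t}{d^2},\qquad \kappa_t=\frac{d^2}{N}(\sinh\eta_t-\eta_t).
\end{equation}

\subsubsection{The limiting risk for dense graphs}
Suppose that $d\ge N^{1/2-o(1)}$ and $(\tau_T,\kappa_T)\to(\tau,\kappa)\ne(0,0)$. Theorems \ref{thm:iter} and \ref{thm:lowD} show that
\begin{equation}\label{eq:main}
\mathcal R_{N,T}\longrightarrow\sR(q^*),\qquad\text{where } q^* \text{ is the unique solution of }\quad q=\kappa+\frac{\tau}{1+\gamma^2\sM(q)}.
\end{equation}
For constant $p$ one has $\kappa=0$ and $\tau=(1-\lambda)^2p^2\lim T/N$. In particular, $\mathcal R_{N,T}$ then vanishes if and only if $T/N\to\infty$.

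The equation can be read as follows. After scaling, column $j$ of the empirical lagged covariance matrix resembles $N$ draws $H_{ij}$ from the mixture $(1-p)\mathcal N(0,\eta_T)+p\,\mathcal N(s_j\eta_T,\eta_T)$. The natural statistic for $s_j$ is $\sum_i\sinh H_{ij}$, with signal-to-noise ratio $\tau_T+\kappa_T$. Its linear part is the aggregated statistic. Uncertainty about the other labels adds noise to this part, which explains the denominator in \eqref{eq:main}. The nonlinear part is not affected.

\subsubsection{An all-or-nothing transition for sparse graphs}
Suppose that $d\gg\log N$ and $d=N^{\alpha+o(1)}$ with $0\le\alpha<1/2$. Define
\begin{equation}\label{eq:rho}
T^*=\frac{2\rho^*(\alpha)}{\gamma^2}\,d^2\log N,\qquad
\rho^*(\alpha)=\begin{cases}(1-\sqrt\alpha)^2,&0\le\alpha\le1/4,\\ 1/2-\alpha,&1/4\le\alpha<1/2.\end{cases}
\end{equation}
For $T\le(1-\epsilon)T^*$, the risk tends to $r_+\wedge r_-$, the error of a constant guess (Theorem \ref{thm:lowS}). For $T\ge(1+\epsilon)T^*$, all $N$ labels can be recovered with probability tending to one (Theorem \ref{thm:screen}). Note that $T^*$ is polynomially smaller than $N$. When $\alpha>0$, it is also smaller than the time needed to find a positive fraction of the edges. The table summarizes the results.

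\begin{center}
\begin{tabular}{lll}
\toprule
Mean degree & Critical time & Limit of the minimax risk\\
\midrule
$d\gg\sqrt N$ & $\tau N/\gamma^2$ & $\sR(q^*)$, with $\kappa=0$\\
$d\asymp\sqrt N$ & $\tau N/\gamma^2$ & $\sR(q^*)$, with $\kappa>0$\\
$N^{1/2-o(1)}\le d\ll\sqrt N$ & $\gamma^{-2}d^2\log(2\kappa N/d^2)$ & $\sR(\kappa)$\\
$\log N\ll d=N^{\alpha+o(1)}$, $\alpha<1/2$ & $T^*$ & jumps from $r_+\wedge r_-$ to $0$\\
\bottomrule
\end{tabular}
\end{center}

\subsubsection{Proof strategy of our key step}
The lower bounds of \citet{CO} are proved with $\theta$ held fixed. This amounts to revealing the graph, which changes the constants, and even the order of the critical time when $p\to0$. The graph must therefore be integrated out.

Adding an edge changes the mean activity of its target, and this effect is hard to average over the rest of the graph. We \emph{move} an edge instead, between two sources of the same type. The effect on the mean then cancels, and the likelihood ratio is close to an explicit observable quantity (Theorem \ref{thm:move}). For sparse graphs this bounds the posterior odds of an edge. For dense graphs it gives the posterior mean of the whole graph, and hence a bound on the information about $s$ gained at each time step.

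We conclude by an area argument: if some estimator did better than ours, too little information would accumulate to account for the entropy of $s$. This principle comes from \citet{MMU} and \citet{MT}. Following the mutual information one observation at a time is the approach of \citet{RP}.

\subsection{Concluding remarks, extensions and future work}

We do not treat degrees $d=O(\log N)$, for which the in-degrees are not uniformly close to $d$. We do not describe the risk at $T\sim T^*$, and for $d\ge N^{1/2-o(1)}$ we study the misclassification rate but not exact recovery. All components are assumed to be observed. The two methods are designed for asymptotic optimality, and their behaviour for small $N$ has not been assessed.

\subsection{Outline of the paper}

Section \ref{sec:results} contains the methods and the statements. The structural results are proved in Section \ref{sec:struct}, the guarantees for the two methods in Sections \ref{sec:iter} and \ref{sec:screen}, and the lower bounds in Section \ref{sec:lower}. The appendices contain standard inequalities, the analysis of the scalar equation, and the estimation of the parameters.

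\section{Model definition, notation and main results}\label{sec:results}

\subsection{Model definition}

We assume that $|\cP_+|=Nr_++O(1)$ and that one of the following holds.
\begin{itemize}
\item[(D)] $d\ge N^{1/2-o(1)}$ and $(\tau_T,\kappa_T)\to(\tau,\kappa)$, with $0<\tau+\kappa<\infty$.
\item[(S)] $d/\log N\to\infty$, $\log d/\log N\to\alpha\in[0,1/2)$ and $\eta_T/(2\log N)\to\rho\in(0,\infty)$.
\end{itemize}
Since $\tau_T+\kappa_T=d^2N^{-1}\sinh\eta_T$, condition (D) implies $\eta_T=o(\log N)$ and $T=N^{1-o(1)}$. In both cases
\begin{equation}\label{eq:standing}
T\le K\,(N\wedge d^2\log N).
\end{equation}
Here and below, $K$ is a constant that does not depend on $N$. Set
\[
\Delta=r_+-r_-,\qquad m=\frac{\mu+\gamma r_-}{1-\gamma\Delta},\qquad v=m(1-m),\qquad A_{ij}=\frac\gamma d\,\theta_{ij}s_j,\qquad \bar A=\frac\gamma N1_Ns^\top,
\]
so that $f(x)-f(y)=A(x-y)$. Fix $\gamma'\in(\gamma,1-\mu)$, and call $\theta$ \emph{regular} if no in-degree or out-degree exceeds $d\gamma'/\gamma$. In that case the operator norms of $A$ on $\ell_1$, $\ell_2$ and $\ell_\infty$ are at most $\gamma'$, and $f$ has a unique fixed point $m^N\in[0,1]^N$. For other $\theta$, put $m^N=m1_N$.

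Let $\ell=\lceil\log^2N\rceil$ and $p_i=f_i\wedge(\mu+\gamma')$. With independent uniform variables $U_{i,t}$, define
\begin{equation}\label{eq:construct}
X_{i,-\ell}=\ind\{U_{i,-\ell}\le m\},\qquad X_{i,t}=\ind\{U_{i,t}\le p_i(X_{t-1})\}\quad(t>-\ell).
\end{equation}
We have $p_i=f_i$ for regular $\theta$. By Lemma \ref{lem:graph}, the law of $(\theta,X_1,\dots,X_{T+1})$ differs from the stationary one by less than any power of $1/N$ in total variation. We therefore work with \eqref{eq:construct} throughout. We use the standardized variables
\[
Z_{i,t}=\frac{X_{i,t}-m^N_i}{\sqrt v},\qquad \varepsilon_{i,t}=\frac{X_{i,t}-p_i(X_{t-1})}{\sqrt v},\qquad \beta_{i,t}=\frac{\ind\{U_{i,t}\le m\}-m}{\sqrt v}.
\]
For regular $\theta$, $Z_t=AZ_{t-1}+\varepsilon_t$. The $\beta_{i,t}$ are i.i.d., bounded and centred, have variance one, and are independent of $(s,\theta)$.

\subsection{Notation}

The symbol $\|\cdot\|$ denotes the Euclidean norm or the spectral norm, and $\|\cdot\|_F$ the Frobenius norm. We write $e_j$ for the basis vectors and $\Pi=I_N-N^{-1}1_N1_N^\top$. Put
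\[
\delta=\sqrt{\log N/d},\qquad \omega_n=\sqrt{n\delta\log N}+\log^2N.
\]
An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(N^{-c})$ for every $c$. We write $Y\preceq y$ if for every $c$ there is $K$ such that $\P(|Y|>Ky)\le N^{-c}$ for large $N$, uniformly in all indices. We write $Y\prec y$, or $Y=\Op(y)$, if $Y\preceq N^\epsilon y$ for every $\epsilon>0$. These relations are stable under products, and under sums and maxima of polynomially many terms. If $|Y|\le N^K$ and $y\ge N^{-K}$ is deterministic, they pass to conditional expectations and to moments of fixed order. Under (D), we have $\delta\prec N^{-1/4}$ and $\omega_T/d\prec N^{-1/8}$. Under (S), $\omega_T=o(\sqrt{T\log N})$, so $\omega_T/d=o(\log N)$.

A random vector $w$ is \emph{admissible} if $(w,s,\theta)$ is independent of the uniform variables in \eqref{eq:construct}. The $\sigma$-field $\cF_t$ is generated by $s$, $\theta$, the admissible vectors in use, and the uniform variables up to time $t$.

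For an interval $I$ of $n$ times, let $\hat m_I=n^{-1}\sum_{t\in I}X_t$ and
\[
S_I^{(a)}=\frac1v\sum_{t\in I}(X_{t+a}-\hat m_I)(X_t-\hat m_I)^\top,\qquad a\in\{0,1\}.
\]

\subsection{Structural results}

Take $I=\{1,\dots,n\}$ with $n\le T$, and drop the subscript $I$. The first result compares the empirical covariances with sums built from independent variables.

\begin{theorem}\label{thm:cov}
There is a symmetric random matrix $G$, with $\|Gx\|\le Kn\|A^\top x\|$ for all $x$ and $\|Ge_j\|\preceq\sqrt n\log N$, such that the following holds. For admissible $w$, with $\Omega(w)=\|w\|\omega_n+\|A^\top w\|\sqrt n\log N$,
\begin{align}
w^\top(S^{(1)}-AS^{(0)})e_j-\sum_{t\in I}\ip w{\beta_{t+1}}\beta_{j,t}&\preceq\|w\|\omega_n,\label{eq:a}\\
w^\top(S^{(0)}-nI_N-G)e_j-\sum_{t\in I}\big(\ip w{\beta_t}\beta_{j,t}-w_j\big)&\preceq\Omega(w)+n\delta|w_j|,\label{eq:b}\\
w^\top(S^{(1)}-nA)e_j-\sum_{t\in I}\ip w{\beta_{t+1}}\beta_{j,t}&\preceq\Omega(w)+n\delta|w^\top Ae_j|,\label{eq:c}\\
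S^{(1)}_{ij}-nA_{ij}-\sum_{t\in I}\beta_{i,t+1}\beta_{j,t}&\preceq\omega_n.\label{eq:d}
\end{align}
\end{theorem}

The second result concerns the likelihood. Let $H=(\gamma/d)S^{(1)}$. Suppose that $s_k=s_{k'}$, $\theta_{ik}=1$ and $\theta_{ik'}=0$, and let $\theta'$ be obtained by exchanging these two entries. Let $\Lambda_{i,k\to k'}$ be the probability of the trajectory $(X_{-\ell},\dots,X_{n+1})$ given $(s,\theta')$, divided by its probability given $(s,\theta)$.

\begin{theorem}\label{thm:move}
On the event that $s_k=s_{k'}$, $\theta_{ik}=1$ and $\theta_{ik'}=0$,
\[
\log\Lambda_{i,k\to k'}-s_k(H_{ik'}-H_{ik})\preceq\omega_n/d.
\]
\end{theorem}

\subsection{Iterated method}

This method adds a nonlinear term to the aggregated statistic, and repeatedly subtracts the estimated contribution of the other components. It is a form of message passing \citep{BM} in which cross-fitting \citep{DML} over blocks of time replaces the usual Onsager correction.

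Place blocks $I_0,\dots,I_\ell$ of length $n=\lfloor T/(\ell+1)\rfloor-2\ell$ in $\{1,\dots,T\}$, each preceded by $2\ell$ unused times. Write $S_b^{(a)}$ for $S^{(a)}_{I_b}$. For $J\subset\{1,\dots,\ell\}$, let $J_{<b}=J\cap[1,b)$ and define
\begin{gather*}
H(J)=\frac\gamma d\sum_{b\in J}S_b^{(1)},\qquad C_{ij}(J)=N\wedge\big(e^{-\eta_{n|J|}/2}\cosh H_{ij}(J)\big),\\
V_j(J)=\frac\gamma N\sum_{b\in J}\sum_{i=1}^N\big(C_{ij}(J_{<b})-1\big)\,(S_b^{(1)})_{ij}.
\end{gather*}
Let $q_0=0$, $\nu_k=1/(1+\gamma^2\sM(q_k))$ and $q_{k+1}=\kappa+\tau\nu_k$. By Lemma \ref{lem:scalar}, $q_k\uparrow q^*$. Write $x^\circ=\Pi x+\Delta1_N$. Starting from $Y^0(J)=0$, define recursively
\begin{align*}
x^k_j(J)&=\tanh\big(h+Y_j^k(J)\big),\\
W^k(J)&=\frac\gamma N\sum_{b\in J}\Big[(S_b^{(1)})^\top1_N-\gamma\big(S_b^{(0)}-nI_N\big)\,x^k(J\setminus\{b\})^\circ\Big],\\
Y^{k+1}(J)&=V(J)+\nu_kW^k(J).
\end{align*}
The block $I_0$ serves to estimate $v,\gamma,\Delta$ and $1/d$, as in Appendix \ref{app:pilot}. These estimates, and the values of $h,\tau_T,\kappa_T$ computed from them, are substituted in the formulas above. We omit $J$ when $J=\{1,\dots,\ell\}$. The output after $k$ iterations is $\hat s^k=\operatorname{sign}(x^k)$. For fixed $k$ it takes $O(N^2T)$ operations.

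\begin{theorem}\label{thm:iter}
Assume {\rm(D)} and fix $k\ge1$. Uniformly in $s\in\mathcal S$, the empirical distribution of the pairs $(s_j,Y_j^k)$ converges in probability to the law of $(\sigma,q_k\sigma+\sqrt{q_k}\,\zeta)$. In particular, in probability,
\[
N^{-1}\|s-x^k\|^2\to\sM(q_k)\qquad\text{and}\qquad\MR(\hat s^k)\to\sR(q_k).
\]
\end{theorem}

\subsection{Screening method}

For sparse graphs we aggregate only over the plausible targets of each component. The method combines sample splitting, as in \citet{WR}, with a scan over thresholds, as in \citet{DJ04,DJ08}.

Let $n'=\lceil T/\log N+(T\log N)^{3/4}\rceil$ and $n=T-n'-2\ell$. Let $I$ consist of the first $n$ times in $\{1,\dots,T\}$, and $I'$ of the last $n'$. For each $j$ and $k$, let $\mathcal T_{j,k}$ be the set of the $k$ indices $i$ with the largest values of $|(S^{(1)}_I)_{ij}|$. Put
\[
Q_{j,k}=k^{-1/2}\sum_{i\in\mathcal T_{j,k}}(S^{(1)}_{I'})_{ij}.
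\]
The estimate $\hat s^{\rm sc}_j$ is the sign of whichever of $Q_{j,1},\dots,Q_{j,N}$ has the largest modulus. The factor $1/v$ plays no role, so no parameter is used.

\begin{theorem}\label{thm:screen}
Assume {\rm(S)} with $\rho>\rho^*(\alpha)$. Then $\hat s^{\rm sc}=s$ w.o.p., uniformly in $s\in\mathcal S$.
\end{theorem}

\subsection{Lower bounds for the misclassification rate}

The lower bounds apply even to estimators that know $\mu,\gamma,p$ and $r_+$.

\begin{theorem}\label{thm:lowD}
Under {\rm(D)}, $\liminf\mathcal R_{N,T}\ge\sR(q^*)$. Together with Theorem \ref{thm:iter}, this gives $\mathcal R_{N,T}\to\sR(q^*)$.
\end{theorem}

\begin{theorem}\label{thm:lowS}
Assume {\rm(S)}.
\begin{enumerate}
\item If $\rho<\rho^*(\alpha)$, then $\mathcal R_{N,T}\to r_+\wedge r_-$.
\item If $\rho<1-\alpha$, then any set of at most $KNd$ pairs chosen from the data contains $o(Nd)$ edges in expectation, even when $s$ is known.
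\end{enumerate}
\end{theorem}

Since $\mathcal R_{N,T}$ is nonincreasing in $T$, the degenerate cases $\tau+\kappa\in\{0,\infty\}$ and $\rho\in\{0,\infty\}$ follow from these statements.

\section{Proofs of the structural results}\label{sec:struct}

\subsection{The graph and linear statistics}

Let $m^{(1)}=f(m1_N)$. Its entries are i.i.d.\ with mean $m+O(1/N)$.

\begin{lemma}\label{lem:graph}
The graph is regular w.o.p. The out-degrees differ from $d$, and the numbers $d_i^\pm=\sum_{j\in\cP_\pm}\theta_{ij}$ differ from $r_\pm d$, by $\preceq d\delta$. Moreover,
\[
\|A-\bar A\|\preceq\delta,\qquad\|m^N-m1_N\|_\infty\preceq\delta,\qquad\|m^N-m^{(1)}\|\preceq\delta^2\sqrt N.
\]
For regular $\theta$, two chains driven by the same uniform variables coincide from the $\ell$-th step onwards, except with probability at most $N(\gamma')^\ell$.
\end{lemma}

\begin{proof}
The bounds on degrees follow from Bernstein's inequality. The bound on $A-\bar A$ follows from its matrix version \citep[Theorem 6.1.1]{Tropp}, since the entries and the variance parameter are at most $1/d$.

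Let $y=m^{(1)}-m1_N$. Bernstein's inequality gives $\|y\|_\infty\preceq\delta$ and $\ip sy\preceq\delta\sqrt N$. Hence $\|Ay\|\le\|A-\bar A\|\|y\|+|\ip sy|/\sqrt N\preceq\delta^2\sqrt N$. Now use $m^N-m1_N=(I_N-A)^{-1}y$ and $m^N-m^{(1)}=(I_N-A)^{-1}Ay$.

Finally, as in the coupling of \citet{CO}, the largest probability that a coordinate differs between the two chains contracts by a factor $\gamma'$ at each step.
\end{proof}

\begin{remark}\label{rem:window}
The \emph{window} of an interval $I=\{a+1,\dots,a+n\}$ is $\{a-\ell,\dots,a+n+1\}$. If we restart the chain as in \eqref{eq:construct} at time $a-\ell$, then w.o.p.\ $S_I^{(0)}$ and $S_I^{(1)}$ do not change. We may thus treat them as functions of $(s,\theta)$ and of the uniform variables in the window. Theorem \ref{thm:cov} then applies to $I$, and any function of $(s,\theta)$ and of disjoint windows is admissible.
\end{remark}

In the rest of this section, identities are written for regular $\theta$. Note that $\|A^\top e_i\|\le d^{-1/2}$ in that case.

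\begin{lemma}\label{lem:lin}
\begin{enumerate}
\item[(i)] For $t\ge-\ell$, $(AZ_t)_i\preceq\delta$ and $p_i(X_t)-m\preceq\delta$.
\item[(ii)] If $w$ is $\cF_u$-measurable and $-\ell\le u\le t-\ell/2$, then $\ip w{Z_t}\preceq\|w\|\sqrt{\log N}$.
\item[(iii)] If $w$ is admissible, then $\sum_{t=1}^n\ip w{Z_t}\preceq\|w\|\sqrt{n\log N}$.
\item[(iv)] $\E[(\varepsilon_{i,t}-\beta_{i,t})^2\mid\cF_{t-1}]\preceq\delta$. The number of $t\in[1,n+1]$ with $X_{i,t}\ne\ind\{U_{i,t}\le m\}$ is $\preceq n\delta+\log N$, and so is $\sum_{t=1}^n(Z_{i,t}-\beta_{i,t})^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $Z_t=\sum_{u<u'\le t}A^{t-u'}\varepsilon_{u'}+A^{t-u}Z_u$. Ordered by time and then by index, the $\varepsilon_{i,u'}$ are bounded martingale differences. Azuma's inequality and $\|A\|\le\gamma'$ give (ii), the last term being smaller than any power of $1/N$.

For (i), take $u=-\ell$ and $w=A^\top e_i$, and write $Z_{-\ell}=\beta_{-\ell}+(m1_N-m^N)/\sqrt v$. The first part joins the martingale and the second is bounded in sup norm. Item (iii) follows from (ii), Azuma's inequality and the identity $(I_N-A)\sum_tZ_t=\sum_t\varepsilon_t+A(Z_0-Z_n)$.

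A disagreement in (iv) has conditional probability $|p_i(X_{t-1})-m|\preceq\delta$. This gives the first claim, and Lemma \ref{lem:freedman} gives the count. When there is no disagreement, $Z_{i,t}-\beta_{i,t}=(m-m_i^N)/\sqrt v\preceq\delta$.
\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{thm:cov}]
We may take $\|w\|=1$. Let $\bar Z=n^{-1}\sum_{t\in I}Z_t$.

\smallskip
\textbf{Step 1: proof of \eqref{eq:a}.} We have exactly $S^{(1)}-AS^{(0)}=\sum_t\varepsilon_{t+1}(Z_t-\bar Z)^\top$. By Azuma's inequality and Lemma \ref{lem:lin}(iii), the term with $\bar Z$ contributes $\preceq\log N$. What remains of the left side of \eqref{eq:a} is a martingale with increments
\[
\ip w{\varepsilon_{t+1}-\beta_{t+1}}Z_{j,t}+\ip w{\beta_{t+1}}(Z_{j,t}-\beta_{j,t})\preceq\sqrt{\log N}.
\]
By conditional independence of the coordinates and Lemma \ref{lem:lin}(iv), its conditional variances sum to $\preceq n\delta+\log N$. Lemma \ref{lem:freedman} gives \eqref{eq:a}.

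\smallskip
\textbf{Step 2: an empirical Stein equation.} \citet{CO} use a Stein equation for the true covariance. We use its pathwise analogue. Let $\Gamma_t$ be the conditional covariance matrix of $\varepsilon_t$, and $\Gamma=\sum_{t\in I}\Gamma_t$. The matrix $\Gamma$ is diagonal, $\|\Gamma\|\le Kn$, and $\Gamma_{jj}-n\preceq n\delta$. Set
\[
\Xi_t=\varepsilon_t\varepsilon_t^\top-\Gamma_t+AZ_{t-1}\varepsilon_t^\top+\varepsilon_tZ_{t-1}^\top A^\top,\qquad \Xi=\sum_{t\in I}\Xi_t+A(Z_0Z_0^\top-Z_nZ_n^\top)A^\top.
\]
The matrix $\Sigma=\sum_{t\in I}Z_tZ_t^\top$ satisfies $\Sigma=A\Sigma A^\top+\Gamma+\Xi$. Therefore
\begin{equation}\label{eq:stein}
S^{(0)}=\Gamma+G+\sum_{k\ge0}A^k\Xi(A^\top)^k-n\bar Z\bar Z^\top,\qquad G=\sum_{k\ge1}A^k\Gamma(A^\top)^k.
\end{equation}
(Put $G=0$ if $\theta$ is not regular.) Clearly $\|Gx\|\le Kn\|A^\top x\|$. Also $Ge_j=Ay$, where $\|y\|_1\le Kn$ and $\|y\|\le Knd^{-1/2}$. By \eqref{eq:standing},
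\[
\|Ge_j\|\le\|A-\bar A\|\|y\|+\frac{\|y\|_1}{\sqrt N}\preceq\frac{n\sqrt{\log N}}d+\frac n{\sqrt N}\le K\sqrt n\log N.
\]

\smallskip
\textbf{Step 3: proof of \eqref{eq:b}.} For admissible unit vectors $x$ and $y$, the martingale differences $x^\top\Xi_ty$ and their conditional variances are $\preceq\log N$, by Lemma \ref{lem:lin}(ii). The boundary term of $x^\top\Xi y$ and $n\ip x{\bar Z}\ip y{\bar Z}$ are also $\preceq\log N$. Thus
\begin{equation}\label{eq:Xi}
x^\top\Xi y\preceq\sqrt n\log N+\log^2N.
\end{equation}
Apply \eqref{eq:stein} to $w$ and $e_j$. Since $\|A^\top e_j\|\le d^{-1/2}$, the terms of the series with $1\le k\le\ell$ contribute $\preceq d^{-1/2}(\sqrt n\log N+\log^2N)\le\omega_n$. Those with $k>\ell$ are smaller than any power of $1/N$.

For $k=0$, the difference $w^\top\Xi_te_j-(\ip w{\beta_t}\beta_{j,t}-w_j)$ is the conditionally centred version of
\[
\ip w{\varepsilon_t-\beta_t}\varepsilon_{j,t}+\ip w{\beta_t}(\varepsilon_{j,t}-\beta_{j,t})+\ip{A^\top w}{Z_{t-1}}\varepsilon_{j,t}+\ip w{\varepsilon_t}(AZ_{t-1})_j.
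\]
It is $\preceq\sqrt{\log N}$. Its conditional variance is $\preceq\delta+\|A^\top w\|^2\log N$; in the second term, separate coordinate $j$ from the others, which are independent of it. Lemma \ref{lem:freedman} bounds the sum over $t$ by $\Omega(w)$.

\smallskip
\textbf{Step 4.} Add \eqref{eq:a} to \eqref{eq:b} applied to $A^\top w$. The term with $G$ is $\preceq\Omega(w)$ by Step 2, and so is the sum over $t$ in \eqref{eq:b}, by Lemma \ref{lem:freedman}. This gives \eqref{eq:c}. Taking $w=e_i$ gives \eqref{eq:d}, because $d^{-1/2}\sqrt n\log N+n\delta/d\le K\delta\sqrt{n\log N}$.
\end{proof}

Let $\tilde H_{ij}=(\gamma/d)\sum_{t\in I}\beta_{i,t+1}\beta_{j,t}$. Then \eqref{eq:d} reads
\begin{equation}\label{eq:H}
H_{ij}-\tilde H_{ij}-\eta_ns_j\theta_{ij}\preceq\omega_n/d.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:move}]
The move preserves in-degrees, so $p_i=f_i$ for $\theta'$ as well. Hence $\Lambda_{i,k\to k'}=\prod_{t=-\ell}^n(1+y_t)$, where
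\[
y_t=\frac{\gamma s_k}d\,\frac{(X_{k',t}-X_{k,t})(X_{i,t+1}-p_i(X_t))}{p_i(X_t)(1-p_i(X_t))},\qquad|y_t|\le K/d.
\]
The times $t\le0$ contribute $O(\ell/d)$ to the logarithm. For $t\in I$, compare $y_t$ with $\tilde y_t=(\gamma s_k/d)(\beta_{k',t}-\beta_{k,t})\beta_{i,t+1}$. By Lemma \ref{lem:lin}(i) and (iv), the martingale $\sum(y_t-\tilde y_t)$ has total conditional variance $\preceq(n\delta+\log N)/d^2$, so it is $\preceq\omega_n/d$.

Next, $y_t-\tilde y_t\preceq\delta/d$ unless one of the three coordinates involved has a disagreement. This gives $\sum|y_t^2-\tilde y_t^2|\preceq(n\delta+\log N)/d^2$. The $\tilde y_t$ are 1-dependent, so Hoeffding's inequality gives $\frac12\sum\tilde y_t^2-\eta_n\preceq\sqrt{n\log N}/d^2$. Finally, $\sum|y_t|^3\le Kn/d^3$. By \eqref{eq:standing}, all these bounds are at most $K\omega_n/d$. Expanding the logarithm,
\[
\log\Lambda_{i,k\to k'}-s_k(\tilde H_{ik'}-\tilde H_{ik})+\eta_n\preceq\omega_n/d.
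\]
Conclude by \eqref{eq:H}, using $\theta_{ik}=1$ and $\theta_{ik'}=0$.
\end{proof}

\subsection{The weights in the dense regime}

Assume (D). Let $H$ and $\tilde H$ now be summed over at most $\ell$ disjoint intervals of total length $t\le T$, and let $\eta=\eta_t$. Put $L_{ij}^\pm=e^{\pm H_{ij}-\eta/2}$ and $C_{ij}=N\wedge\frac12(L_{ij}^++L_{ij}^-)$. Define $\tilde L^\pm$ and $\tilde C$ from $\tilde H$ in the same way, without the truncation at $N$.

\begin{lemma}\label{lem:weights}
We have $L_{ij}^\pm-1\prec\sqrt\eta+N^{-1/8}\prec1$ and $\|(C-\tilde C)e_j\|\prec N^{3/8}$. Up to errors $\Op(N^{-1/8})$,
\begin{gather}
\frac1N\sum_i(C_{ij}-1)=0,\qquad\frac1N\sum_i(C_{ij}-1)(C_{ij'}-1)=(\cosh\eta-1)\ind\{j=j'\},\label{eq:W1}\\
\frac1d\sum_i\theta_{ij}(C_{ij}-1)=\cosh\eta-1,\qquad\frac1{|Q|}\sum_{k\in Q}(1-\theta_{ik})(L^\pm_{ik}-1)=0.\label{eq:W2}
\end{gather}
Here $Q$ is any set determined by $(s,\theta)$ with $|Q|\ge\sqrt N$. The relations \eqref{eq:W1} also hold for $\tilde C$.
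\end{lemma}

\begin{proof}
By Azuma's inequality, $\tilde H_{ij}\preceq\sqrt{\eta\log N}=o(\log N)$ and $\E e^{c\tilde H_{ij}}\le e^{Kc^2\eta}=N^{o(1)}$ for fixed $c$. With \eqref{eq:H}, this gives the first bound and
\begin{equation}\label{eq:LL}
L_{ij}^\pm=\tilde L_{ij}^\pm e^{\pm\eta s_j\theta_{ij}}+\Op(N^{-1/8})=\tilde L^\pm_{ij}+\Op(N^{-1/8}+\eta\theta_{ij}).
\end{equation}
Since $d\eta=\gamma^2t/d\prec\sqrt N$, the bound on $(C-\tilde C)e_j$ follows. It therefore suffices to prove \eqref{eq:W1} for $\tilde C$.

Fix $j\ne j'$ and condition on $(s,\theta)$ and on the sequences $\beta_j,\beta_{j'}$. The pairs $(\tilde H_{ij},\tilde H_{ij'})$ with $i\notin\{j,j'\}$ are then i.i.d. Since $\log\E e^{x\beta_{1,1}}=x^2/2+O(|x|^3)$, the conditional mean of $e^{c\tilde H_{ij}+c'\tilde H_{ij'}}$ has logarithm
\[
\frac{\gamma^2}{2d^2}\sum_u(c\beta_{j,u}+c'\beta_{j',u})^2+O(t/d^3)=\frac{c^2+c'^2}2\,\eta+\Op(1/d).
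\]
Up to $\Op(1/d)$, the conditional means of $\tilde C_{ij}$ and $\tilde C_{ij}\tilde C_{ij'}$ are therefore $1$. Those of $\tilde C_{ij}^2$ and $e^{-\eta/2}\cosh(\tilde H_{ij}\pm\eta)$ are $\cosh\eta$. By the Marcinkiewicz--Zygmund and Markov inequalities, a sum of $n$ such variables is within $\Op(\sqrt n)$ of its conditional mean. This proves \eqref{eq:W1} and, by \eqref{eq:LL} and Lemma \ref{lem:graph}, the first part of \eqref{eq:W2}. For the second part, condition on $\beta_i$ instead and sum over $k\ne i$.
\end{proof}

\section{Misclassification rate for the iterated method}\label{sec:iter}

\begin{proof}[Proof of Theorem \ref{thm:iter}]
The method commutes with permutations of the components. We may therefore draw $s$ uniformly from $\mathcal S$, which makes the components exchangeable. We use Remark \ref{rem:window} for each block, and at first we use the true parameters. Throughout, $J=J_N$ is any sequence of sets with $\ell-|J|$ bounded.

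Put $\tau(J)=\gamma^2n|J|/N$ and $\kappa(J)=\gamma^2nN^{-1}\sum_{b\in J}(\cosh\eta_{n|J_{<b}|}-1)$. Then $\tau(J)\to\tau$. Also, $\kappa(J)$ is a Riemann sum for $\kappa_T=\gamma^2N^{-1}\int_0^T(\cosh\eta_t-1)\,dt$, and the integrand is increasing. Hence
\[
|\kappa(J)-\kappa_T|\le K\frac nN\cosh\eta_T\le\frac K\ell\big(\tau_T+\eta_T(\tau_T+\kappa_T)\big)\to0.
\]

\smallskip
\textbf{Step 1: an auxiliary recursion.} Set $\tilde Y^0=0$. Given $\tilde Y^k$, let $\tilde x^k_j=\tanh(h+\tilde Y^k_j)$ for $j\ge3$, and $\tilde x_1^k=\tilde x_2^k=0$. Define
\[
\tilde Y_j^{k+1}(J)=\big(\kappa(J)+\nu_k\tau(J)\big)s_j+\sum_{b\in J}\sum_{t\in I_b}\beta_{j,t}\,\xi_{j,t},
\]
where, for $t\in I_b$,
\[
\xi_{j,t}=\frac\gamma N\sum_{i\notin\{1,2,j\}}\Big[\big(\tilde C_{ij}(J_{<b})-1+\nu_k\big)\beta_{i,t+1}+\nu_k\gamma\big(s_i-\tilde x^k(J\setminus\{b\})^\circ_i\big)\beta_{i,t}\Big].
\]
By induction, $\tilde x^k(J)$ does not depend on the sequences $\beta_1$ and $\beta_2$. We claim that
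\begin{equation}\label{eq:ideal}
Y_j^k(J)-\tilde Y_j^k(J)=g_j^k(J)+\Op(N^{-1/8}),\qquad\|g^k(J)\|\prec N^{1/4},
\end{equation}
for a vector $g^k(J)$ with exchangeable coordinates. This implies $\|x^k(J)-\tilde x^k(J)\|\prec N^{3/8}$. The claim holds for $k=0$. Assume it for $k$, and fix $b\in J$.

Consider first $V_j$. The vector $w=(C_{ij}(J_{<b})-1)_i$ is admissible for $I_b$. By Lemmas \ref{lem:graph} and \ref{lem:weights}, $\|w\|\prec\sqrt N$ and
\[
\|A^\top w\|\le\|A-\bar A\|\|w\|+\frac{|\ip{1_N}w|}{\sqrt N}\prec N^{3/8},\qquad w^\top Ae_j=\gamma s_j(\cosh\eta_{n|J_{<b}|}-1)+\Op(N^{-1/8}).
\]
So \eqref{eq:c} gives
\begin{equation}\label{eq:Vb}
w^\top S_b^{(1)}e_j=n\gamma s_j(\cosh\eta_{n|J_{<b}|}-1)+\sum_{t\in I_b}\ip w{\beta_{t+1}}\beta_{j,t}+\Op(N^{7/8}).
\end{equation}

Consider next $W_j^k$. Let $x=x^k(J\setminus\{b\})$ and $u_b=A^\top1_N-\gamma x^\circ$. This vector is admissible, and $\|u_b-\gamma(s-x^\circ)\|_\infty\prec N^{-1/4}$. Since $\ip{1_N}{s-x^\circ}=O(1)$, we get $\|A^\top u_b\|\prec N^{1/4}$. The $j$-th coordinate of the bracket defining $W^k$ equals
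\[
n(A^\top1_N)_j+1_N^\top\big(S_b^{(1)}-AS_b^{(0)}\big)e_j+u_b^\top\big(S_b^{(0)}-nI_N\big)e_j.
\]
By \eqref{eq:a} and \eqref{eq:b}, with $G_b$ the matrix $G$ of block $b$, this is
\begin{equation}\label{eq:Wb}
n\gamma s_j+(G_bu_b)_j+\sum_{t\in I_b}\big[\ip{1_N}{\beta_{t+1}}\beta_{j,t}+\ip{u_b}{\beta_t}\beta_{j,t}-u_{b,j}\big]+\Op(N^{7/8}).
\end{equation}
Take $g^{k+1}(J)=\nu_k\gamma N^{-1}\sum_bG_bu_b$. It is exchangeable, and $\|G_bu_b\|\le Kn\|A^\top u_b\|$ gives $\|g^{k+1}(J)\|\prec N^{1/4}$.

In the sums over $t$ in \eqref{eq:Vb} and \eqref{eq:Wb}, delete the coordinates $i\in\{1,2,j\}$. Then replace $C$ by $\tilde C$, and $u_b$ by $\gamma(s-\tilde x^k(J\setminus\{b\})^\circ)$. This changes the coefficient vectors by admissible vectors of norm $\prec N^{3/8}$. By Lemma \ref{lem:freedman}, the sums change by $\Op(N^{7/8})$. Multiplying by $\gamma/N$ and adding over at most $\ell$ blocks proves \eqref{eq:ideal} for $k+1$.

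\smallskip
\textbf{Step 2: the Gaussian limit.} We show by induction on $k$ that the empirical distribution of $(s_j,Y^k_j(J))$ has the stated limit for every sequence $J$. This is clear for $k=0$. Assume it for $k$. The posterior mean in the scalar problem has expectation $\Delta$, so $N^{-1}\ip{1_N}{x^k(J)}\to\Delta$. With Step 1, we obtain
\begin{equation}\label{eq:mse}
\max_{b\in J}\E\Big|N^{-1}\big\|s-\tilde x^k(J\setminus\{b\})^\circ\big\|^2-\sM(q_k)\Big|\to0.
\end{equation}

Fix $j\in\{1,2\}$, and condition on everything except the window of $I_b$. Then $(\xi_{j,t})_{t\in I_b}$ is a 1-dependent sequence of linear forms in independent bounded centred variables. By \eqref{eq:W1}, the conditional variance of $\xi_{j,t}$ is
\[
\frac{\gamma^2}N\Big[\cosh\eta_{n|J_{<b}|}-1+\nu_k^2\Big(1+\frac{\gamma^2}N\big\|s-\tilde x^k(J\setminus\{b\})^\circ\big\|^2\Big)+\Op(N^{-1/8})\Big].
\]
Its conditional fourth moment is $\prec N^{-2}$, and $\xi_{j,t}\prec N^{-1/2}$. By Chebyshev's inequality, $\sum_{t\in I_b}\xi_{j,t}^2$ is within $N^{-1/4}$ of its conditional mean, except with probability at most $N^{-1/2+o(1)}$. Summing over $b$ and using \eqref{eq:mse}, we find that in probability
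\[
\sum_t\xi_{j,t}^2\to\kappa+\tau\nu_k^2\big(1+\gamma^2\sM(q_k)\big)=q_{k+1}.
\]

Now reveal $s$, $\theta$ and all the sequences $\beta_i$ with $i\ge3$ at the start. Then reveal $(\beta_{1,t},\beta_{2,t})$ in the order of time. In this filtration $\xi_{1,t}$ and $\xi_{2,t}$ are predictable, because they involve $\beta_1$ and $\beta_2$ only through earlier blocks. The two martingales $\sum_t\beta_{j,t}\xi_{j,t}$ are orthogonal, their conditional variances tend to $q_{k+1}$, and $\max_t|\xi_{j,t}|\to0$ in probability. Apply the martingale central limit theorem \citep[Corollary 3.1]{HH} to their linear combinations, given $(s_1,s_2)$. It shows that $(s_j,\tilde Y_j^{k+1}(J))_{j=1,2}$ converges in law to two independent copies of $(\sigma,q_{k+1}\sigma+\sqrt{q_{k+1}}\,\zeta)$.

By \eqref{eq:ideal} and exchangeability, $g_1^{k+1}(J)$ and $g_2^{k+1}(J)$ tend to zero in probability. The same limit therefore holds for $Y^{k+1}$. For exchangeable variables, such a limit for two coordinates implies convergence of the empirical distribution, by a second moment computation. This completes the induction.

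\smallskip
\textbf{Step 3: estimated parameters.} The estimates depend only on $(s,\theta)$ and the window of $I_0$, so admissibility and exchangeability are preserved. By \eqref{eq:d}, $(S_b^{(1)})_{ij}\prec\sqrt N$. Lemma \ref{lem:pilot} then shows that substitution changes $H_{ij}$, $\eta_t$, $C_{ij}$ and the coordinates of $u_b$ by $\Op(N^{-1/4})$. The error in $v$ multiplies $V$ and $W^k$ by a common factor and adds $\Op(N^{-1/4})$ to each coordinate of $W^k$. All the bounds of Step 1 therefore hold, provided the auxiliary recursion is given the same scalar prefactors and the same estimates of $\nu_k$ and $h$. These scalars converge in probability to their true values and can be revealed at the start. Step 2 is unchanged.
\end{proof}

\section{Exact recovery for the screening method}\label{sec:screen}

\begin{proof}[Proof of Theorem \ref{thm:screen}]
Under (S) we have $T\gg\log^3N$, so $n\sim T$ and $n'\ge\log^2N$. Call $i$ a \emph{target} of $j$ if $\theta_{ij}=1$, and let $c_{j,k}$ be the number of targets in $\mathcal T_{j,k}$. The unit vector $k^{-1/2}1_{\mathcal T_{j,k}}$ is admissible for $I'$. By \eqref{eq:c} and Lemma \ref{lem:freedman},
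\[
Q_{j,k}-s_j\frac{\gamma n'c_{j,k}}{d\sqrt k}\preceq\sqrt{n'}\log N+\delta\,\frac{n'c_{j,k}}{d\sqrt k}.
\]
Any $Q_{j,k}$ with the wrong sign is therefore $\preceq\sqrt{n'}\log N$. It suffices to prove that, w.o.p.\ and uniformly in $j$,
\begin{equation}\label{eq:goal}
\frac{n'}{d^2}\max_k\frac{c_{j,k}^2}k\gg\log^2N.
\end{equation}

Fix $x>0$. The indices $i$ with $|(S_I^{(1)})_{ij}|\ge x\sqrt{2n\log N}$ form one of the sets $\mathcal T_{j,k}$. Say it contains $c$ targets and $c'$ other indices. By \eqref{eq:d}, w.o.p.,
\[
\frac{(S_I^{(1)})_{ij}}{\sqrt{2n\log N}}=\sqrt\rho\,s_j\theta_{ij}+\frac{\sum_{t\in I}\beta_{i,t+1}\beta_{j,t}}{\sqrt{2n\log N}}+o(1).
\]
Given $\theta$ and $\beta_j$, the sums on the right are i.i.d.\ over $i\ne j$. Also $\sum_{t\in I}\beta_{j,t}^2\sim n$ w.o.p., so Lemma \ref{lem:mod} gives their tails. The index $i=j$ changes the counts by at most one.

Suppose that $\alpha>0$, and take $x=\min\{2\sqrt{\rho^*},1\}$. In both cases of \eqref{eq:rho}, one checks that $x>\sqrt{\rho^*}$ and $2\big(\alpha-(x-\sqrt{\rho^*})^2\big)=1-x^2$. Since $\rho>\rho^*$, the number $a=\alpha-(x-\sqrt\rho)_+^2$ satisfies $2a>1-x^2\ge0$. Binomial tail bounds give $c\ge N^{a-\epsilon}$ and $c'\le N^{1-x^2+\epsilon}$ w.o.p., for each $\epsilon>0$. Thus $c^2/(c+c')$ exceeds a positive power of $N$. As $n'\ge T/\log N\ge d^2/K$, this proves \eqref{eq:goal}.

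Suppose that $\alpha=0$, and take $1<x<\sqrt\rho$. Each target passes the threshold with probability tending to one, and each other index with probability $o(1/N)$. Since $d\gg\log N$, w.o.p.\ $c\ge d/2$ and $c'\le d$. The left side of \eqref{eq:goal} is then at least $n'/(6d)\ge\sqrt d\,\log^{3/2}N/K\gg\log^2N$.
\end{proof}

\section{Minimax lower bounds}\label{sec:lower}

We give the statistician the trajectory from time $-\ell$ onwards. The initial state is independent of $(s,\theta)$. Given $s$, the likelihood is thus a product over $i$, in which the $i$-th factor depends on $\theta$ only through its $i$-th row.

\subsection{The posterior law of a dense graph}

Assume (D). In this subsection and the next two, $s$ is uniform on $\mathcal S$ and all probabilities include this choice.

We first reveal some side information, which carries little information about $s$ but determines the mean activities accurately. Reveal all the $d_i^\pm$. They are independent of $s$ and determine $m^{(1)}$. Order the components by $m_i^{(1)}$, breaking ties by index. Cut the list into $\lceil N^{1/4}\rceil$ consecutive \emph{classes}, with sizes differing by at most one. A \emph{cell} is the intersection of a class with $\cP_+$ or $\cP_-$. For every $i$, every class and every sign, reveal the count $n_{iQ}=\sum_{k\in Q}\theta_{ik}$ of the corresponding cell $Q$. The cells themselves stay hidden.

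Denote all the revealed numbers by $\mathcal K$, and set
\[
\cO_t=\sigma(\mathcal K,X_{-\ell},\dots,X_t),\qquad M_t=N^{-1}\E\big\|s-\E[s\mid\cO_t]\big\|^2,\qquad\hat A_t=\E[A\mid s,\cO_t].
\]
This side information has four properties.

\begin{enumerate}
\item[(K1)] \emph{The mutual information $\cI(s;\mathcal K)$ is $o(N)$.} Indeed, given the $d_i^\pm$, the law of the counts depends on $s$ only through the sizes of the cells. These have entropy $O(N^{1/4}\log N)$.

\item[(K2)] \emph{Given $(s,\cO_t)$, the rows of $\theta$ are independent, and the law of row $i$ depends on $X_t$ only through $X_{i,t}$.} Once the $d_i^\pm$ are fixed, so are the classes. Each constraint then concerns a single row, as does each factor of the likelihood.

\item[(K3)] \emph{W.o.p.\ all cells have size of order $N^{3/4}$, and $n_{iQ}=p|Q|(1+\Op(N^{-1/8}))$.} The classes are independent of $s$, and $p|Q|\ge N^{1/4-o(1)}$. Both claims follow from Bernstein's inequality for hypergeometric variables.

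\item[(K4)] \emph{For $t\ge N^{1/4}$ there is an $\cO_t$-measurable vector $\check m$ with $\|\check m-m^N\|\prec N^{-1/8}$.}
\end{enumerate}

To prove (K4), let $\tilde m$ be obtained by averaging $m^{(1)}$ within each class. The ranges of $m^{(1)}$ over the classes add up to $\preceq\delta$. Hence $\|\tilde m-m^{(1)}\|^2\preceq\delta^2N^{3/4}$, and Lemma \ref{lem:graph} gives $\|\tilde m-m^N\|\prec N^{1/8}$. The vector $f(\tilde m)$ is determined by $\mathcal K$. Since $\Pi\bar A=0$,
\[
\|\Pi(f(\tilde m)-m^N)\|=\|\Pi(A-\bar A)(\tilde m-m^N)\|\prec N^{-1/8}.
\]
Take $\check m=\Pi f(\tilde m)+(I_N-\Pi)\hat m_{\{1,\dots,t\}}$. By Lemma \ref{lem:lin}(iii), the error in the direction $1_N$ is $\prec t^{-1/2}$.

\begin{lemma}\label{lem:post}
Let $2\le t\le T$, and compute $L^\pm$ from the interval $\{1,\dots,t-1\}$. Then
\[
(\hat A_t)_{ik}=\frac\gamma N\,s_kL_{ik}^{s_k}+\Op(N^{-9/8}).
\]
In particular, $\|\hat A_t\|_F\prec1$.
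\end{lemma}

\begin{proof}
Fix $i$ and $k$, and let $Q$ be the cell of $k$. For $k'\in Q$, write $L_{k'}=L^{s_k}_{ik'}$ and
\[
\hat\theta=\P(\theta_{ik}=1\mid s,\cO_t),\qquad P_{kk'}=\P(\theta_{ik}=1,\theta_{ik'}=0\mid s,\cO_t).
\]
Moving the edge from $k$ to $k'$ is a bijection between the events defining $P_{kk'}$ and $P_{k'k}$. It preserves $\mathcal K$ and the prior weight, so it multiplies the posterior weight by $\Lambda_{i,k\to k'}$. The inequality
\[
|\log\Lambda_{i,k\to k'}-\log(L_{k'}/L_k)|\le N^{\epsilon-1/8}
\]
holds for a graph if and only if it holds for its image with $k$ and $k'$ exchanged. By Theorem \ref{thm:move}, the graphs on either side that violate it have posterior mass $\Op(N^{-3})$. Therefore
\[
L_kP_{k'k}=(1+\Op(N^{-1/8}))L_{k'}P_{kk'}+\Op(N^{-3}).
\]

Sum over $k'\in Q$. On the left, $\sum_{k'}P_{k'k}=n_{iQ}(1-\hat\theta)$. On the right, \eqref{eq:W2} gives
\[
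\sum_{k'}L_{k'}P_{kk'}=\E\Big[\theta_{ik}\sum_{k'\in Q}(1-\theta_{ik'})L_{k'}\Bigm|s,\cO_t\Big]=\hat\theta\big(|Q|-n_{iQ}+\Op(|Q|N^{-1/8})\big)+\Op(N^{-2}).
\]
With $p'=n_{iQ}/|Q|$, we obtain
\[
\hat\theta\,\big(1+p'(L_k-1)+\Op(N^{-1/8})\big)=p'L_k+\Op(N^{-2}).
\]
Since $p\sqrt{\eta_t}=\gamma\sqrt t/N$, Lemma \ref{lem:weights} and (K3) give $p'(L_k-1)\prec N^{-1/8}$. Hence $\hat\theta=p(L_k+\Op(N^{-1/8}))$, which is the claim.
\end{proof}

\subsection{The information gained in one step}

For $M\in[0,1]$, define
\[
\Psi_t(M)=\frac12\log(1+\gamma^2M)+\frac{\gamma^2M}2(\cosh\eta_t-1).
\]

\begin{proposition}\label{prop:info}
Under {\rm(D)}, $\ \cI(s;\cO_{T+1})\le\sum_{t=1}^T\Psi_t(M_t)+o(N)$.
\end{proposition}

\begin{proof}
By (K1) and the chain rule, we must bound the sum of the terms $\cI_t=\cI(s;X_{t+1}\mid\cO_t)$. By (K2), the law of $X_{t+1}$ given $(s,\cO_t)$ is the product measure $\Ber(\pi)$, where $\pi_i=\E[p_i(X_t)\mid s,\cO_t]$. For every $\cO_t$-measurable probability measure $\mathbb Q$ on $\{0,1\}^N$,
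\begin{equation}\label{eq:golden}
\cI_t\le\E\KL(\Ber(\pi)\,\|\,\mathbb Q).
\end{equation}
Let $\bar\pi=\E[\pi\mid\cO_t]$. The entries of $\pi$ and $\bar\pi$ lie in $[\mu,\mu+\gamma']$ and differ from $m$ by $\preceq\delta$. The choice $\mathbb Q=\Ber(m1_N)$ gives $\cI_t\le KN\delta^2$, so the times $t<N^{1/4}$ contribute $o(N)$.

From now on $t\ge N^{1/4}$, $t'=t-\ell$ and $M=M_{t'}$. Let $\cD Y=\E[Y\mid s,\cO_t]-\E[Y\mid\cO_t]$. This operator has norm at most $1$ on $L^2$ and at most $2$ on $L^4$. Put $u=(\pi-\bar\pi)/\sqrt v$.

\smallskip
\textbf{Step 1: removing the means.} Let $B=\hat A_{t'}-\E[A\mid\cO_{t'}]$ and $F_t=\hat A_t-\hat A_{t'}$. For regular $\theta$,
\[
f(X_t)=\check m+A(X_t-\check m)+(I_N-A)(m^N-\check m).
\]
The operator $\cD$ annihilates $\cO_t$-measurable vectors, so $\cD[A(X_t-\check m)]=\cD[(B+F_t)(X_t-\check m)]$. By (K4) and $\|B+F_t\|_F\prec1$,
\[
\big\|u-\cD[BZ_t+F_tZ_t]\big\|\prec N^{-1/8}.
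\]

\smallskip
\textbf{Step 2: the last $\ell$ updates are negligible.} By (K2), row $i$ of $F_t$ is one of two $\cF_{t-1}$-measurable vectors, selected by $X_{i,t}$. Each has conditional probability bounded away from zero. It follows that $\E\|F_t\varepsilon_t\|^2\le K\,\E\|F_t\|_F^2$. Also $\|AZ_{t-1}\|^2\preceq N\delta^2$. Since $(\hat A_t)$ is a martingale, $\sum_t\E\|F_t\|_F^2\le\ell\,\E\|\hat A_T\|_F^2\le N^{o(1)}$. Altogether,
\[
\sum_t\E\|F_tZ_t\|^2\le N^{1/2+o(1)}.
\]

\smallskip
\textbf{Step 3: the main term.} Let $\chi=s-\E[s\mid\cO_{t'}]$. Compute $H$ and $C$ from $\{1,\dots,t'-1\}$, with $\eta=\eta_{t'-1}$. W.o.p.\ we have $s_kL_{ik}^{s_k}=s_kC_{ik}+e^{-\eta/2}\sinh H_{ik}$, and the last term is $\cO_{t'}$-measurable. Lemma \ref{lem:post} thus gives
\[
\Big\|B-\frac\gamma N1_N\chi^\top-B'\Big\|_F\prec N^{-1/8},\qquad B'=\frac\gamma N(C-1_N1_N^\top)\diag(\chi).
\]
By \eqref{eq:W1}, $\|B'^\top1_N\|\prec N^{3/8}$. By \eqref{eq:W1} again, the Gram matrix of the columns of $C-1_N1_N^\top$ has absolute row sums $\prec N^{15/8}$. So $\|C-1_N1_N^\top\|\prec N^{15/16}$. All elements of $\mathcal S$ have the same sum, so $\ip\chi{1_N}=0$. Consequently
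\[
\|BA\|_F\le\|B\|_F\|A-\bar A\|+\|B1_N\|/\sqrt N\prec N^{-1/16}.
\]
The matrices $B$ and $BA$ are $\cF_{t'}$-measurable. Lemma \ref{lem:lin}(ii), applied to each row, gives $\|BAZ_{t-1}\|\prec N^{-1/16}$. Combining the three steps,
\begin{equation}\label{eq:u}
u=\cD\phi\,\frac{1_N}{\sqrt N}+\cD[\Pi B'\varepsilon_t]+\varrho_t,\qquad\phi=\frac{\gamma\ip\chi{\varepsilon_t}}{\sqrt N},\qquad\sum_t\E\|\varrho_t\|^2\le N^{7/8+o(1)}.
\end{equation}
The first two terms of $u$ are orthogonal vectors. Given $\cF_{t-1}$, the coordinates of $\varepsilon_t$ are independent, bounded and centred, with variances differing from $1$ by $\preceq\delta$. Using \eqref{eq:W1}, we get uniformly in $t$
\begin{equation}\label{eq:mom}
\E(\cD\phi)^2\le\gamma^2M+o(1),\quad\E(\cD\phi)^4\le K,\quad\E\|\cD[\Pi B'\varepsilon_t]\|^2\le\gamma^2M(\cosh\eta_{t'}-1)+o(1).
\end{equation}

\smallskip
\textbf{Step 4: choice of $\mathbb Q$.} Fix $a>0$. Let $c=\gamma^2M/(1+\gamma^2M)\le1/2$ and $y(x)=\ip{1_N}{x-\bar\pi}/\sqrt{vN}$. Let $\mathbb Q$ have density $\mathcal Z^{-1}\exp\{\frac c2(y^2\wedge a)\}$ with respect to $\Ber(\bar\pi)$. Then \eqref{eq:golden} reads
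\[
\cI_t\le\E\KL(\Ber(\pi)\,\|\,\Ber(\bar\pi))-\frac c2\,\E[y(X_{t+1})^2\wedge a]+\E\log\mathcal Z.
\]
By Taylor's formula, the first term is at most $\frac12(1+K\delta)\E\|u\|^2+o(1)$. By the Berry--Esseen theorem, the last is at most $-\frac12\log(1-c)+o(1)$.

For the middle term, write $y(X_{t+1})=\cD\phi+\xi+\ip{1_N}{\varrho_t}/\sqrt N$, where $\xi=\ip{1_N}{X_{t+1}-\pi}/\sqrt{vN}$. The variable $\xi$ is centred given $(s,\cO_t)$, with $\E\xi^2=1+o(1)$ and $\E\xi^4\le K$. The function $y^2\wedge a$ is $2\sqrt a$-Lipschitz and at least $y^2-y^4/a$. Hence
\[
\E[y(X_{t+1})^2\wedge a]\ge1+\E(\cD\phi)^2-K/a-2\sqrt a\,\E\|\varrho_t\|-o(1).
\]

The bounds in \eqref{eq:mom} are at most $N^{o(1)}$. By \eqref{eq:u} and the Cauchy--Schwarz inequality, all terms involving $\varrho_t$ or $\delta$ sum to $o(N)$. Apart from errors of total size $o(N)+KT/a$, we obtain
\[
\cI_t\le\frac{1-c}2\,\gamma^2M-\frac c2-\frac12\log(1-c)+\frac{\gamma^2M}2(\cosh\eta_{t'}-1)=\Psi_{t'}(M_{t'}).
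\]
Sum over $t$ and let $a\to\infty$.
\end{proof}

\subsection{The area argument}

\begin{proof}[Proof of Theorem \ref{thm:lowD}]
For real $t\ge0$, let $z_t=\tau_t+\kappa_t$. Let $M_t^*=\sM(q)$, where $q$ solves \eqref{eq:main} with parameters $(\tau_t,\kappa_t)$. Fix a large $z$. While $z_t$ is bounded, $z_{t+1}-z_t\le KN^{-1}\cosh\eta_t\to0$. We can thus choose an integer $T'>T$ with $z_{T'}\to z$. Passing to subsequences, we may assume that (D) holds for $T'$.

We first note that
\begin{equation}\label{eq:upper}
\sup_{1\le t\le T'+1}\big(M_{\lfloor t\rfloor}-M^*_t\big)\le o(1).
\end{equation}
Indeed, any sequence of times has a subsequence along which $(\tau_t,\kappa_t)$ converges. If the limit is nonzero, apply Theorem \ref{thm:iter} with horizon $\lfloor t\rfloor-1$ and let $k\to\infty$. If it is zero, use the estimator $\Delta1_N$.

Let $\mathsf H$ be the binary entropy function. A sign with mean $x$ has entropy $\mathsf H((1-|x|)/2)\le\mathsf H((1-x^2)/2)$. By subadditivity and concavity of entropy, \eqref{eq:upper} and Lemma \ref{lem:scalar},
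\[
\frac1N\,\cI(s;\cO_{T'+1})\ge\frac{\log|\mathcal S|}N-\mathsf H(M_{T'+1}/2)\ge\mathsf H(r_+)-\mathsf H(\sM(z/2)/2)-o(1).
\]
On the other hand, Lemma \ref{lem:scalar} gives
\[
\frac1N\int_0^{T'+1}\Psi_t(M_t^*)\,dt\le\mathsf H(r_+)+\frac z2\,\sM(z/2)+o(1).
\]
Apply Proposition \ref{prop:info} with horizon $T'$, and use that $\Psi_t$ increases with $t$. The two displays give
\[
\frac1N\int_1^{T'+1}\big[\Psi_t(M_t^*)-\Psi_t(M_{\lfloor t\rfloor})\big]\,dt\le\epsilon(z)+o(1),
\]
where $\epsilon(z)=\frac z2\sM(z/2)+\mathsf H(\sM(z/2)/2)$ tends to zero as $z\to\infty$.

Now $dz_t/dt=\gamma^2N^{-1}\cosh\eta_t$, and $\partial_M\Psi_t$ lies between $\frac14\gamma^2\cosh\eta_t$ and $\frac12\gamma^2\cosh\eta_t$. By \eqref{eq:upper}, the negative part of the integrand contributes $o(1)$. Therefore
\begin{equation}\label{eq:area}
\int_1^{T'+1}\big(M_t^*-M_{\lfloor t\rfloor}\big)_+\,dz_t\le4\epsilon(z)+o(1).
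\end{equation}

Suppose that $M_{T+1}\le\sM(q^*)-2\epsilon_0$ along a subsequence, for some $\epsilon_0>0$. The sequence $M_t$ is nonincreasing, while $M^*_t$ is a continuous function of the increasing quantities $\tau_t$ and $\kappa_t$. The integrand in \eqref{eq:area} is then at least $\epsilon_0$ when $z_{T+1}\le z_t\le z_T+c$, for a constant $c>0$ that does not depend on $z$. This contradicts \eqref{eq:area} for large $z$. Hence $M_{T+1}\to\sM(q^*)$.

It remains to pass from squared error to misclassification. Let $\bar s=\E[s\mid\cO_{T+1}]$. By orthogonality and Theorem \ref{thm:iter},
\[
N^{-1}\E\|\bar s-x^k\|^2=N^{-1}\E\|s-x^k\|^2-M_{T+1}\to\sM(q_k)-\sM(q^*).
\]
The minimax risk is at least the Bayes risk $(2N)^{-1}\sum_j\E(1-|\bar s_j|)$. By Theorem \ref{thm:iter}, the same expression with $x^k$ in place of $\bar s$ tends to $\sR(q_k)$. Thus
\[
\liminf\mathcal R_{N,T}\ge\sR(q_k)-\tfrac12\sqrt{\sM(q_k)-\sM(q^*)}.
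\]
Let $k\to\infty$.
\end{proof}

\subsection{Sparse graphs}

\begin{proof}[Proof of Theorem \ref{thm:lowS}]
In both parts $\rho<1$. Fix $s$ and $j$. Let $\mathbf X=(X_{-\ell},\dots,X_{T+1})$, and compute $H$ and $\tilde H$ from $\{1,\dots,T\}$. Write $\P_1$ and $\E_1$ for conditioning on $\theta_{ij}=1$. Since $p\ge1/N$, this conditioning preserves overwhelming probability.

\smallskip
\textbf{Step 1: the posterior odds of an edge.} We claim that for $i\ne j$ and $\epsilon>0$, w.o.p.\ under $\P_1$,
\begin{equation}\label{eq:odds}
\frac{\P(\theta_{ij}=1\mid\mathbf X)}{\P(\theta_{ij}=0\mid\mathbf X)}\le N^{\alpha-1+\rho+2\epsilon}\,e^{s_j\tilde H_{ij}}.
\end{equation}
W.o.p., the number of $k\ne i$ with $s_k=s_j$ and $\theta_{ik}=0$ is of order $N$. Given $\theta$ and $\beta_i$, the events $\{s_j\tilde H_{ik}\ge\eta_T\}$ are independent. By Lemma \ref{lem:mod}, w.o.p.\ each has conditional probability $N^{-\rho+o(1)}$. So at least $N^{1-\rho-\epsilon/2}$ of them occur w.o.p. Since $e^{\eta_T}=N^{2\rho+o(1)}$, Theorem \ref{thm:move} and \eqref{eq:H} show that the event
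\[
\mathcal E=\Big\{\theta_{ij}=1,\ \ \sum_k\theta_{ik}\le2d,\ \ \sum_{k:\,s_k=s_j,\ \theta_{ik}=0}\Lambda_{i,j\to k}\ge N^{1+\rho-\epsilon}e^{-s_jH_{ij}}\Big\}
\]
holds w.o.p.\ under $\P_1$.

Fix $\mathbf X$, and perform all these moves on all graphs in $\mathcal E$. A move multiplies the posterior weight by $\Lambda_{i,j\to k}$. It produces a graph with $\theta_{ij}=0$, and each such graph is produced at most $2d$ times. Hence
\[
\P(\mathcal E\mid\mathbf X)\,N^{1+\rho-\epsilon}e^{-s_jH_{ij}}\le2d\,\P(\theta_{ij}=0\mid\mathbf X).
\]
By Markov's inequality, $\P(\mathcal E\mid\mathbf X)\ge\frac12\P(\theta_{ij}=1\mid\mathbf X)$ w.o.p.\ under $\P_1$. By \eqref{eq:H}, $s_jH_{ij}=s_j\tilde H_{ij}+(2\rho+o(1))\log N$ w.o.p.\ under $\P_1$. This proves \eqref{eq:odds}.

\smallskip
\textbf{Step 2: deleting a column.} Let $R_i$ be the likelihood ratio of $\mathbf X$ between $\theta_{ij}=1$ and $\theta_{ij}=0$, with all other entries integrated out. Then $pR_i$ is at most the left side of \eqref{eq:odds}. One edge changes a transition probability by a factor $1+O(1/d)$, so $|\log R_i|\le KT/d$.

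Let $\P_s^{(j)}$ be the law of $\mathbf X$ when column $j$ of $\theta$ is set to zero. By the product form of the likelihood, $d\P_s/d\P_s^{(j)}=\prod_i(1-p+pR_i)$. Jensen's inequality gives $\E[\log(1-p+pR_i)\mid\theta_{ij}=0]\le0$. Therefore
\[
\KL(\P_s\,\|\,\P_s^{(j)})\le p\sum_i\E_1\log(1+pR_i).
\]
The term $i=j$ is at most $KT/N=o(1)$. For $i\ne j$ and $c\in(0,1]$, use $\log(1+x)\le x^c/c$ on the event \eqref{eq:odds}, and the bound $KT/d$ outside it. The variable $\tilde H_{ij}$ is a sum of i.i.d.\ centred terms of size $O(1/d)$, so $\E e^{\pm c\tilde H_{ij}}=N^{c^2\rho+o(1)}$. We obtain
\[
\KL(\P_s\,\|\,\P_s^{(j)})\le N^{\alpha-c(1-\alpha)+c(1+c)\rho+2\epsilon+o(1)}+o(1).
\]
The exponent is negative for small $\epsilon$ when $\rho<\frac1{1+c}-\frac\alpha c$. The supremum of this expression over $c\in(0,1]$ is $\rho^*(\alpha)$: take $c=\min\{1,\sqrt\alpha/(1-\sqrt\alpha)\}$, or $c\downarrow0$ if $\alpha=0$. So the divergence tends to zero when $\rho<\rho^*(\alpha)$, uniformly in $s$ and $j$.

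\smallskip
\textbf{Step 3: proof of the first part.} The law $\P_s^{(j)}$ does not depend on $s_j$. By Pinsker's inequality, changing one label changes the law of $\mathbf X$ by $o(1)$ in total variation. So does exchanging two labels. The uniform measures on $\{s\in\mathcal S:s_j=1\}$ and $\{s\in\mathcal S:s_j=-1\}$ can be coupled by one exchange. Under the uniform prior, the laws of $\mathbf X$ given $s_j=1$ and given $s_j=-1$ are therefore within $o(1)$. Every estimator thus has $\P(\hat s_j\ne s_j)\ge r_+\wedge r_--o(1)$. A constant estimator attains this value.

\smallskip
\textbf{Step 4: proof of the second part.} Let $\hat\theta_{ij}=\P(\theta_{ij}=1\mid\mathbf X)$. The variance of $\tilde H_{ij}$ is $O(\log N)$. If $\rho<1-\alpha$, then \eqref{eq:odds} shows that $\P_1(\hat\theta_{ij}>\epsilon')\to0$ for each $\epsilon'>0$, uniformly in $i\ne j$. The expected number of edges in a set of at most $KNd$ pairs chosen from the data is at most
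\[
\epsilon'KNd+\sum_{i,j}\E\big[\hat\theta_{ij}\ind\{\hat\theta_{ij}>\epsilon'\}\big]=\epsilon'KNd+p\sum_{i,j}\P_1(\hat\theta_{ij}>\epsilon')=(\epsilon'K+o(1))Nd.\qedhere
\]
\end{proof}

\appendix

\section{Two standard inequalities}

\begin{lemma}\label{lem:freedman}
Let $D_1,\dots,D_n$ be martingale differences, with $n\le N^K$ and $|D_t|\le N^K$. Let $V$ and $b\ge N^{-K}$ be measurable at time zero. If $D_t\preceq b$ and the conditional variances sum to $\preceq V$, then $\sum_tD_t\preceq\sqrt{V\log N}+b\log N$.
\end{lemma}

\begin{proof}
Replace $D_t$ by $D_t\ind\{|D_t|\le K'b\}$ minus its conditional mean. This does not increase the conditional variances. For large $K'$, it changes the sum by less than any prescribed power of $1/N$ in $L^1$. Then apply the inequality of \citet{Freedman}: for increments bounded by $b'$, the probability that the sum exceeds $x$ while the conditional variances sum to at most $V'$ is at most $\exp\{-x^2/(2V'+2b'x)\}$.
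\end{proof}

The next statement is a special case of Kolmogorov's exponential bounds \citep[Theorem 5.2.2]{Stout}.

\begin{lemma}\label{lem:mod}
Let $|c_t|\le K$, $\sum_{t=1}^nc_t^2\sim n$ and $\log N=o(n)$. For fixed real $x$,
\[
\P\Big(\sum_{t=1}^nc_t\beta_{1,t}\ge(x+o(1))\sqrt{2n\log N}\Big)=N^{-x_+^2+o(1)}.
\]
The probability tends to one if $x<0$.
\end{lemma}

\section{The scalar equation}

Let $\mathsf I(q)$ be the mutual information between $\sigma$ and $Y=q\sigma+\sqrt q\,\zeta$. The function $\sM$ is continuously differentiable on $[0,\infty)$, with $\mathsf I'=\sM/2$ and $\sM'=-\E[\operatorname{Var}(\sigma\mid Y)^2]$ \citep{GSV,GWSV}. In particular $0\le-\sM'\le\sM$. The estimators $Y/(1+q)$ and $\operatorname{sign}Y$ give $\sM(q)\le1/(1+q)$ and $\sM(q)\le4\overline\Phi(\sqrt q)$.

\begin{lemma}\label{lem:scalar}
For $\tau,\kappa\ge0$, equation \eqref{eq:main} has a unique solution $q^*$. It is a continuously differentiable function of $(\tau,\kappa)$, it satisfies $q^*\ge(\tau+\kappa)/2$, and $q_k\uparrow q^*$. Moreover, with the notation of Section \ref{sec:lower},
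\[
\frac1N\int_0^t\Psi_u(M_u^*)\,du\le\mathsf H(r_+)+\frac{z_t}2\,\sM(z_t/2).
\]
\end{lemma}

\begin{proof}
The equation reads $(q-\kappa)(1+\gamma^2\sM(q))=\tau$ with $q\ge\kappa$. The left side vanishes at $\kappa$, and its derivative is at least $1-\gamma^2q\sM(q)\ge1-\gamma^2>0$. This gives existence, uniqueness and differentiability. The lower bound follows from $\gamma^2\sM\le1$. The right side of \eqref{eq:main} is bounded, continuous and nondecreasing in $q$, so $q_k\uparrow q^*$.

For the last claim, consider
\[
\mathcal U(q,M,\tau,\kappa)=\mathsf I(q)+\frac\tau{2\gamma^2}\log(1+\gamma^2M)-\frac12(q-\kappa)M.
\]
Its partial derivatives in $q$ and $M$ vanish at $(q^*,\sM(q^*))$. Evaluate $\mathcal U$ at this point along the path $(\tau_t,\kappa_t)$. It is zero at $t=0$, and its derivative in $t$ is
\[
\frac{\tau_t'}{2\gamma^2}\log(1+\gamma^2M_t^*)+\frac{\kappa_t'}2M_t^*=\frac1N\Psi_t(M_t^*).
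\]
Finally, $\mathcal U\le\mathsf I(q^*)+\tau_tM_t^*/2$, where $\mathsf I\le\mathsf H(r_+)$ and $M_t^*\le\sM(z_t/2)$.
\end{proof}

\section{Estimation of the parameters}\label{app:pilot}

From the block $I_0$, compute $\hat m=N^{-1}\ip{1_N}{\hat m_{I_0}}$ and $\hat v=\hat m(1-\hat m)$. Let $c_a=1_N^\top S_0^{(a)}1_N/(nN)$, with $\hat v$ in place of $v$. Set
\[
\hat\gamma^2=(c_0-1)\Big(1-\frac{c_1^2}{c_0^2}\Big),\qquad\hat\Delta=\frac{c_1}{c_0\hat\gamma},\qquad\frac1{\hat d}=\frac{\|\Pi\hat m_{I_0}\|^2}{N\hat\gamma^2\big(\hat r_+\hat m^2+\hat r_-(1-\hat m)^2\big)},
\]
where $\hat r_\pm=(1\pm\hat\Delta)/2$. Fixed default values are used unless $\hat m,\hat\gamma^2,\hat r_+\in(0,1)$. The use of the spatial variance to learn the density follows \citet{CLO}.

\begin{lemma}\label{lem:pilot}
Under {\rm(D)}, the errors of $\hat v$, $\hat\gamma$ and $\hat\Delta$ are $\Op(N^{-1/4})$, and $1/\hat d-1/d\prec N^{-3/4}$.
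\end{lemma}

\begin{proof}
Recall that $n=N^{1-o(1)}$. Lemmas \ref{lem:graph} and \ref{lem:lin} give $\hat m-m\prec N^{-1/4}$. Let $x,y$ be admissible vectors of norm at most one. By \eqref{eq:stein}, \eqref{eq:Xi} and $\|A-\bar A\|\preceq\delta$,
\[
\frac1n\,x^\top S_0^{(0)}y=x^\top\Big(I_N+\frac{\gamma^2}{1-\gamma^2\Delta^2}\,\frac{1_N1_N^\top}N\Big)y+\Op(N^{-1/4}),
\]
because the matrix in parentheses is $\sum_{k\ge0}\bar A^k(\bar A^\top)^k$ up to $O(1/N)$ in norm. Take $y=1_N/\sqrt N$, first with $x=y$ and then with $x=A^\top y$. Lemmas \ref{lem:lin} and \ref{lem:freedman} give $y^\top(S_0^{(1)}-AS_0^{(0)})y\prec\sqrt n$. Up to $\Op(N^{-1/4})$, we obtain
\[
c_0=1+\frac{\gamma^2}{1-\gamma^2\Delta^2},\qquad c_1=\gamma\Delta\,c_0.
\]
This proves the claims for $\hat\gamma$ and $\hat\Delta$.

By Lemmas \ref{lem:graph} and \ref{lem:lin}(iii), $\|\hat m_{I_0}-m^{(1)}\|\prec1$ and $\|\Pi m^{(1)}\|\prec N^{1/4}$. Hence $N^{-1}\|\Pi\hat m_{I_0}\|^2=N^{-1}\|\Pi m^{(1)}\|^2+\Op(N^{-3/4})$. The $m_i^{(1)}$ are i.i.d., differ from $m$ by $\preceq\delta$, and have variance
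\[
\frac{\gamma^2}d\big(r_+m^2+r_-(1-m)^2\big)+O(1/N).
\]
By Lemma \ref{lem:freedman}, their empirical variance differs from this by $\Op(\delta^2/\sqrt N)=\Op(1/N)$. The claim for $1/\hat d$ follows.
\end{proof}

\end{document}
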